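\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\cal K}}
\newcommand{\J}{{\cal J}}
\newcommand{\E}{{\cal E}}
\newcommand{\mm}{{\mathfrak m}}
\begin{document}

\title{Correlations in the one-dimensional trapped Bose gas\\
at arbitrary positive temperature and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-distance behaviour of all single-particle and many-particle Matsubara correlation functions of one-dimensional bosons with $\delta$-function repulsion in a wide trap, for every positive temperature and every finite coupling. Each function is a product of local amplitudes and the exponential of an integrated local decay rate. At macroscopic separations the relative error is at most of the order of the inverse trap size. The result is proved from the microscopic Hamiltonian and also covers the thermal wings of the cloud. At low temperature we prove that the rate has a universal expression in terms of the local density. The familiar centre-of-mass approximation is shown to hold up to separations of the order of the two-thirds power of the trap size, and in general no further. The factorization of many-particle correlations into two-point ones fails at every positive temperature, and is recovered in the leading exponent as the temperature vanishes.
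\end{abstract}

\maketitle

\section{Introduction}

One-dimensional clouds of bosonic atoms are now prepared over the whole range from weak to strong repulsion, often at temperatures comparable with the chemical potential \cite{exp}. They are described by the Hamiltonian
\begin{equation}
\hat H=\int\Bigl\{\hat\psi^\dagger\Bigl(-\frac12\partial_x^2-U(x)\Bigr)\hat\psi
+\frac g2\,\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi\Bigr\}dx,
\qquad U(x)=\mu-V(x)=u(x/L).
\label{ham}
\end{equation}
We put $\hbar=m=k_B=1$ and $\beta=1/T$, take $0<g<\infty$, and use the grand canonical ensemble. The profile $u$ is any twice continuously differentiable function with $u(y)/\ln|y|\to-\infty$ as $|y|\to\infty$. The harmonic trap of frequency $\Omega$ has $u(y)=\mu-y^2/2$ and $L=1/\Omega$. The number of atoms is proportional to $L$.

To define the correlation functions, choose points $x_1<\dots<x_{2k}$, times $\tau_j\in[0,\beta)$, and signs $l_j=\pm1$ with zero sum. With $\hat\psi^{+}=\hat\psi^\dagger$, $\hat\psi^{-}=\hat\psi$ and $\hat\psi^\pm(x,\tau)=e^{\tau\hat H}\hat\psi^\pm(x)e^{-\tau\hat H}$, let
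\begin{equation}
\Gamma=\Bigl\langle T_\tau\prod_{j=1}^{2k}\hat\psi^{l_j}(x_j,\tau_j)\Bigr\rangle,
\qquad Q(x)=\sum_{x_j<x}l_j .
\label{gam}
\end{equation}
We denote by $h_j$ the larger of the two values taken by $|Q(x)|$ on the two sides of $x_j$.

The trap destroys the integrability of the model, and the available descriptions of $\Gamma$ at finite $g$ rest on effective low-energy theories. Petrov, Shlyapnikov and Walraven treated the phase fluctuations of the weakly interacting gas \cite{psw}. Bogoliubov, Bullough, Malyshev and Timonen \cite{bbmt} (see also \cite{mb}) used a saddle-point approximation to the functional integral. For low $T$, and separations small compared with the cloud, they obtained the long-distance form
\begin{equation}
\Gamma\simeq\sqrt{\rho(x_1)\rho(x_2)}\,
\exp\Bigl(-\frac{T\,|x_1-x_2|}{2\rho(S)}\Bigr),\qquad S=\frac{x_1+x_2}2,
\label{old}
\end{equation}
where $\rho(x)$ is the density profile. They proposed this law for all couplings, and expressed the many-particle functions as products of two-point ones. The most complete theory so far is the inhomogeneous version of Haldane's Luttinger liquid \cite{hald,bd}, extended to low positive temperatures by Tak\'acs {\it et al.} \cite{tak}. It applies at any coupling, but it is not derived from (\ref{ham}), and it is confined to the degenerate part of the cloud.

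At general temperature, results are available for the homogeneous gas. Its correlation lengths have been computed for $g=\infty$ \cite{kbi}, and expressed through nonlinear integral equations for finite $g$ \cite{kms,pk}. The rigorous asymptotic results in a trap that we know of concern the ground state at $g=\infty$ \cite{ffgw} and the mean-field limit \cite{lnr}.

In this paper we prove that, for every $T>0$ and every finite $g>0$,
\begin{equation}
\Gamma=\Bigl[1+O\bigl(L^{-1}+e^{-cD}\bigr)\Bigr]
\prod_{j=1}^{2k}A_{h_j}\bigl(U(x_j)\bigr)^{1/2}\,
\exp\Bigl(-\int\kappa_{Q(x)}\bigl(U(x)\bigr)\,dx\Bigr),
\label{main}
\end{equation}
where $D$ is the smallest distance between the points (Theorem 2). The rates $\kappa_Q(\mu)$ and amplitudes $A_h(\mu)$ belong to the homogeneous gas, and $\kappa_1$ is its inverse correlation length. We also prove that, as $T\to0$ at any coupling,
\begin{equation}
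\kappa_Q\simeq Q^2\,\frac{mk_BT}{2\hbar^2\rho}=Q^2\,\frac{\pi}{\hbar\beta v\theta},
\qquad \theta=\frac{2\pi\hbar\rho}{mv},
\label{univ}
\end{equation}
where units are restored, $v$ is the sound velocity and $\theta$ is the scaling exponent of \cite{bbmt} (Theorem 1). Equation (\ref{univ}) is the Luttinger-liquid prediction, and our contribution to it is the proof. Theorem 3 shows that the limits $T\to0$ and $L\to\infty$ can be taken together. The theorems also determine where the centre-of-mass form (\ref{old}) and the product formula of \cite{bbmt} cease to hold.

We begin with the ring, the only place where integrability is used. Throughout, $c$ and $C$ are positive constants whose values may change from line to line.

\section{Exact results by the Bethe Ansatz method}

Let $V=0$ on a ring of integer length $\ell$. The $N$-particle eigenstates are labelled by numbers $I_1<\dots<I_N$ in $\mathbb Z+(N+1)/2$, through the equations
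\begin{equation}
\ell\lambda_j+\sum_i\vartheta(\lambda_j-\lambda_i)=2\pi I_j,\qquad
\vartheta(\lambda)=2\arctan(\lambda/g).
\label{bethe}
\end{equation}
The solution is real and unique, the energy is $E=\frac12\sum\lambda_j^2$, and these states form a basis \cite{ll,yy,dor}.

The pressure $P(\mu)=\lim(\beta\ell)^{-1}\ln Z$ exists and is convex in $\mu$ \cite{yy,dlp}. As $T\to0$ it decreases to a limit $P_0$. For $\mu>0$ this limit is given by \cite{yy,kbi}
\begin{equation}
P_0=-\frac1{2\pi}\int_{-q}^q\varepsilon(\lambda)\,d\lambda,\qquad
\varepsilon(\lambda)=\frac{\lambda^2}2-\mu+\frac1{2\pi}\int_{-q}^q\vartheta'(\lambda-\lambda')\,\varepsilon(\lambda')\,d\lambda',
\label{dress}
\end{equation}
where $q>0$ is fixed by $\varepsilon(\pm q)=0$. Both $q$ and $P_0$ are smooth in $\mu>0$, and $\rho=P_0'(\mu)>0$ is the ground-state density.

Let $Z_{N,Q}\ge0$ be the part of the path integral for the canonical partition function $Z_N$ in which the total displacement of the world lines is $Q\ell$. Put $Z_Q=\sum_Ne^{\beta\mu N}Z_{N,Q}$. The link between this winding number, twisted boundary conditions and Galilean invariance is well known \cite{wind,cc}, and we need it in the following exact form.

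Adding the same real number to all $I_j$ shifts all $\lambda_j$ equally. Hence
\[
E=E_{\rm int}(d)+2\pi^2N\bar I^{\,2}/\ell^2,
\]
where $\bar I$ is the mean of the $I_j$, and $E_{\rm int}$ depends only on the gaps $d_i=I_{i+1}-I_i-1\in\{0,1,\dots\}$. The gaps determine $\bar I$ modulo 1. A twist $\phi$ of the boundary condition is a Galilean boost, and adds $\phi/2\pi$ to $\bar I$. The $Z_{N,Q}$ are the Fourier coefficients in $\phi$ of the twisted partition function, so a Gaussian integration gives
\begin{equation}
Z_{N,Q}=\frac{\ell}{\sqrt{2\pi\beta N}}\;e^{-Q^2\ell^2/2\beta N}
\sum_de^{-\beta E_{\rm int}(d)}\cos(2\pi Q\bar I).
\label{gal}
\end{equation}

For every real $a$ we have the bounds
\begin{equation}
\exp\Bigl(-\frac{Q^2\ell^2}{2\beta N}-\frac{\beta\pi^2N^3}{2\ell^2}\Bigr)
\le Z_{N,Q}\le e^{-aQ\ell+\beta Na^2/2}\,Z_{N,0}.
\label{two}
\end{equation}
The upper one follows from (\ref{gal}) and $\cos\le1$. It is a form of the complex rotation bound of \cite{ms}.

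For the lower one, keep only paths on which each particle stays inside its own interval of length $\ell/N$. Let the intervals move with velocity $Q\ell/\beta N$, so that particle $j$ ends where particle $j+Q$ began. Such particles never collide. Passing to the moving frame gives the factor $e^{-Q^2\ell^2/2\beta N}$. What remains is a product of Dirichlet heat traces, one for each cycle of the permutation, and we keep the lowest level in each.

At low temperature the upper bound is nearly attained, even on rings much longer than the correlation length. The following statement is proved in Appendix B.

\medskip\noindent{\bf Lemma 1.} {\it Fix $Q$, and let $\mu$ range over a compact subset of $(0,\infty)$. There is $\alpha>0$ such that, for all large $\beta$ and $\ell=\lfloor\alpha\beta^{5/2}\rfloor$,}
\begin{equation}
P_0\le P\le P_0+CT^2,\qquad
\ln Z_Q(\ell)\ge\beta\ell P-\frac{Q^2\ell}{2\beta\rho}-C\beta .
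\label{ring}
\end{equation}

\section{The path integral approach}

We now construct a transfer operator in the space direction. Such operators are standard for classical fields and for quantum spin chains \cite{tm}. Here we need one for the continuum quantum gas, with a positive kernel and a controlled Hilbert--Schmidt norm. In this section the constants depend on $g$ and on an upper bound for $U$. They are uniform for $\beta\ge1$, and may depend on $\beta$ for $\beta<1$.

\subsection{The partition function}

Let $\nu=\sum_{i\ge1}i^{-1}\int dx\,{\mathbb W}^{i\beta}_{xx}$, where ${\mathbb W}^t_{xy}$ is the unnormalized Brownian bridge. We regard $\nu$ as a measure on unrooted loops on the cylinder $\mathbb R\times(\mathbb R/\beta\mathbb Z)$. For a family $\omega$ of paths, let $|\omega|$ be its total duration and $\int_\omega U$ the time integral of $U$ along it. Let
\[
\Lambda(\omega)=\int_0^\beta d\tau\sum_{\rm pairs}\delta\bigl(x_i(\tau)-x_j(\tau)\bigr)\ge0
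\]
be its collision local time, the sum running over all pairs of strands present at time $\tau$. The Feynman--Kac formula reads \cite{gin}
\begin{equation}
Z=\sum_{i\ge0}\frac1{i!}\int\nu^{\otimes i}(d\omega)\,
\exp\Bigl(\int_\omega U-g\Lambda(\omega)\Bigr).
\label{fk}
\end{equation}

Fix $\bar u\ge1+\max(0,\sup U)$. Fix a length $\Delta$ that is a power of $1/2$ and satisfies $\pi^2/72\Delta^2\ge\bar u+1$; in particular $\Delta\le1/4$. Place {\it posts} along the line at spacing $2\Delta$, and call the intervals between them {\it cells}.

We cut the paths as follows. A {\it stub} begins when a path hits a post $b$, and ends when the path first reaches $b\pm\Delta$. The {\it arc} that follows lasts until the path next hits a post, so it stays in one cell. Each stub is marked with the side from which the preceding arc arrived. A loop that cannot be cut in this way either lies inside a cell, or hits a post $b$ and stays in $(b-\Delta,b+\Delta)$. We call the latter a small loop at $b$.

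On loops with $s\ge1$ stubs, $\nu$ equals $1/s$ times the cyclic product of the Wiener laws of the pieces, integrated over the starting times of the stubs. This is the usual decomposition of a loop measure at hitting times \cite{lj}. To check it, root the loop at a freely chosen instant, which multiplies $\nu$ by the duration. By the Markov property, integration over the root gives the cyclic product times the duration of the stub and arc containing the root. By cyclic symmetry, this duration can be replaced by $1/s$ of the total.

The factors $1/s$ and $1/i!$ are those of the cycle decomposition of a permutation. Thus (\ref{fk}) is computed by choosing an unordered family of marked stubs at each post, and then joining stub ends to stub beginnings by arcs in all possible ways within each cell.

A state $\sigma$ at a post consists of $n=n(\sigma)$ marked stubs and some number $i$ of small loops. Let $n_\pm$ be the number of its stubs ending at $b\pm\Delta$. Let $\nu_s$ be the measure of one marked stub, with Lebesgue measure for the starting time; its total mass is $2\beta$. Define
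\begin{equation}
\mm(d\sigma)=n_+!\,n_-!\;e^{\bar u|\sigma|-g\Lambda(\sigma)}\,
\frac{\nu_s^{\otimes n}}{n!}\,\frac{\nu^{\otimes i}}{i!}.
\label{meas}
\end{equation}
The empty state $\emptyset$ is an atom of mass one. For states $\sigma,\sigma'$ at the left and right ends of a cell, put
\begin{equation}
\K(\sigma,\sigma')=\frac{e^{\int_\sigma(U-\bar u)}}{n_+(\sigma)!\,n_-(\sigma')!}
\int d\omega\,\exp\Bigl(\int_\omega U
-g\bigl[\Lambda(\sigma\cup\omega\cup\sigma')-\Lambda(\sigma)-\Lambda(\sigma')\bigr]\Bigr).
\label{ker}
\end{equation}
Here $\int d\omega$ includes the sum over matchings, the integration over arcs, and the grand canonical sum over loops inside the cell. An arc carries the density of its first exit at the prescribed post, summed over all durations with the prescribed value modulo $\beta$.

Pieces in different cells, and pieces at different posts, have no mutual local time. Therefore (\ref{fk}) is the integral of one kernel (\ref{ker}) for each cell against one measure (\ref{meas}) for each post.

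The square bracket in (\ref{ker}) is nonnegative, and we drop it to get an upper bound. In a cell of width at most $6\Delta$ the lowest Dirichlet level is at least $\bar u+1$. So the exit density from a distance at least $\Delta$ is bounded by $Ce^{-(\bar u+1)t}$, and each arc contributes at most $C$. The loops inside the cell also contribute at most $C$. The number of matchings is at most $2^{n_+(\sigma)+n_-(\sigma')}n_+(\sigma)!\,n_-(\sigma')!$. Hence
\begin{equation}
|\K(\sigma,\sigma')|\le F(\sigma)F(\sigma'),\qquad F(\sigma)=C^{\,n(\sigma)+1},
\label{dom}
\end{equation}
even for complex $U$ with ${\rm Re}\,U\le\bar u$. The repulsion enters through the following estimate, proved in Appendix A.

\medskip\noindent{\bf Lemma 2.} {\it For every $B\ge1$ the integral $\int B^{n(\sigma)}e^{|\sigma|}\mm(d\sigma)$ is finite. For $\beta\ge2$ it is at most $\exp(C_B\,\beta\ln^4\beta)$.}

\medskip
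It follows that $\K$ is a Hilbert--Schmidt operator on $L^2(\mm)$, and that it is a bounded holomorphic function of $U$ in the supremum norm. For $\beta\ge2$,
\begin{equation}
\|\K\|_{HS}\le\|F\|^2\le\exp(C\beta\ln^4\beta).
\label{hs}
\end{equation}

The flux $Q(\sigma)$ of a state is $n_+$ minus the number of stubs marked as arriving from the right. A matching exists in a cell exactly when $Q(\sigma)=Q(\sigma')$. Thus $\K$ is a direct sum over sectors of fixed $Q$, and in each sector its kernel is strictly positive.

Write $\K_Q(\mu)$ for the operator in sector $Q$ with constant $U=\mu$. By Jentzsch's theorem \cite{sch}, its spectral radius
\[
r_Q(\mu)=e^{2\Delta p_Q(\mu)}
\]
is a positive simple eigenvalue, and the rest of the spectrum has strictly smaller modulus. The right and left eigenvectors $e_Q$ and $f_Q$ are strictly positive, and we normalize them by $\langle f_Q,e_Q\rangle=1$. The eigenvalue is analytic in $\mu$, and the eigenvectors can be chosen analytic \cite{kato}. On the ring,
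\begin{equation}
Z_Q(\ell)={\rm tr}\,\K_Q(\mu)^{\ell/2\Delta}.
\label{trace}
\end{equation}

\subsection{The correlation functions}

The product $Z\Gamma$ is given by (\ref{fk}) with $k$ additional open paths. They run from the points $(x_j,\tau_j)$ with $l_j=1$ to those with $l_j=-1$, in all pairings \cite{gin}.

Assume that $D\ge5$. Near each $x_j$ remove two posts, so that $x_j$ lies in the middle third of a cell of width $6\Delta$. The field at $x_j$ then adds one beginning or one end of an arc to this cell. Formula (\ref{ker}) defines a kernel $\J_j$, which is strictly positive between the sectors $Q$ and $Q+l_j$. The point $x_j$ is at distance at least $\Delta$ from all other arc ends. The proof of (\ref{dom}) therefore applies to $\J_j$, uniformly in $x_j$ and $\tau_j$.

Let all $|x_j|\le RL$. Choose $R'>R+1$ such that $u\le-1$ for $|y|\ge R'-1$, and keep only the posts in $[-R'L,R'L]$. Applied to the two outer half-lines, formula (\ref{ker}) defines vectors $\varphi_\pm$ in the sector $Q=0$. The number $\varphi_\pm(\emptyset)$ is the partition function of a half-line, which is finite by our assumption on $u$. An arc in a half-line has weight at most $C$, because $U\le-1$ there. Dropping all collisions that involve arcs or $\sigma$, we find
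\begin{equation}
\varphi_\pm(\emptyset)\,1_\emptyset\le\varphi_\pm\le\varphi_\pm(\emptyset)\,F.
\label{bdry}
\end{equation}
We thus have the exact representation
\begin{equation}
\Gamma=\frac{\langle\varphi_-,\K\cdots\K\,\J_1\,\K\cdots\K\,\J_2\cdots\J_{2k}\,\K\cdots\K\,\varphi_+\rangle}
{\langle\varphi_-,\K\cdots\K\,\varphi_+\rangle},
\label{rep}
\end{equation}
in which each factor depends on $U$ only near its own cell.

\section{Asymptotic behaviour of the correlation functions}

\subsection{Homogeneous gas}

\noindent{\bf Theorem 1.} {\it The limits $\kappa_Q(\mu)=-\lim_{\ell\to\infty}\ell^{-1}\ln(Z_Q/Z)$ exist. They are analytic in $\mu\in\mathbb R$, even in $Q$, zero for $Q=0$ and positive otherwise. They obey
\begin{equation}
\sup_a\Bigl\{aQ-\beta P\Bigl(\mu+\frac{a^2}2\Bigr)\Bigr\}
\le\kappa_Q-\beta P(\mu)\le
\inf_{w>0}\Bigl\{\frac{Q^2}{2\beta w}+\frac{\beta\pi^2w^3}2-\beta\mu w\Bigr\}.
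\label{bounds}
\end{equation}
For fixed $Q$ and $T\to0$, uniformly for $\mu$ in compact subsets of $(0,\infty)$,}
\begin{equation}
\kappa_Q=\frac{Q^2T}{2\rho}+O\bigl(T^{3/2}\ln^4T\bigr).
\label{low}
\end{equation}

{\it Proof.} By (\ref{trace}) and the spectral gap, $\ell^{-1}\ln Z_Q\to p_Q$. Since $\K$ is Hilbert--Schmidt, $\beta P=\max_Qp_Q$. The upper bound in (\ref{two}) with $a=0$ shows that the maximum is $p_0$. Thus $\kappa_Q=p_0-p_Q$, which is analytic, and even by reflection. The inequalities (\ref{two}), with $N/\ell\to w$ in the lower one, give (\ref{bounds}). Taking $a$ small gives positivity. On compact sets of $\mu$, for fixed $Q$ and $\beta\ge1$, we also get $|p_Q|\le C\beta$.

For the lower bound in (\ref{low}), put $a=QT/\rho$. Convexity and Lemma 1 give
\[
P(\mu+a^2/2)-P(\mu)\le\frac{a^2}2\,\frac{P(\mu+T)-P(\mu)}T\le\frac{a^2}2(\rho+CT).
\]
Hence $\kappa_Q\ge Q^2T/2\rho-CT^2$.

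For the upper bound we use that the trace of a trace-class operator is the sum of its eigenvalues. We also use Weyl's inequality, that the squared moduli of the eigenvalues sum to at most the squared Hilbert--Schmidt norm \cite{sim}. So ${\rm tr}\,\K_Q^s\le r_Q^{s-2}\|\K\|_{HS}^2$ for $s\ge2$, and by (\ref{hs})
\[
\ln Z_Q(\ell)\le\ell p_Q+C\beta\ln^4\beta
\]
for every $\ell$. Comparison with (\ref{ring}) at $\ell=\lfloor\alpha\beta^{5/2}\rfloor$ gives $\kappa_Q\le Q^2/2\beta\rho+C\beta^{-3/2}\ln^4\beta$. $\square$

\subsection{Trapped gas}

\noindent{\bf Theorem 2.} {\it Fix $T>0$ and $0<g<\infty$. There are positive analytic functions $A_1(\mu),A_2(\mu),\dots$, independent of the trap, with the following property. For every profile $u$ and every $R$ and $k$, Eq.~(\ref{main}) holds for large $L$, uniformly in the times and in the positions with $|x_j|\le RL$ and $D\ge5$. The homogeneous gas in the thermodynamic limit obeys (\ref{main}) with $U=\mu$ and without the term $L^{-1}$.}

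\medskip
The proof begins with an adiabatic estimate of the usual WKB type. We claim that the eigenvectors can be normalized, analytically in $\mu$ and independently of $u$, so that in sector $Q$ the product of kernels between posts $b<b'$ is
\begin{equation}
\K\cdots\K=\exp\Bigl(\int_b^{b'}p_Q(U)\,dx\Bigr)
\Bigl[e_Q\bigl(U(b)\bigr)\otimes f_Q\bigl(U(b')\bigr)+O\bigl(L^{-1}+e^{-c(b'-b)}\bigr)\Bigr]
\label{adi}
\end{equation}
in operator norm.

Drop the index $Q$, and write $b_i=b+2\Delta i$ and $\mu_i=U(b_i)$. Near the $i$th cell, $U(x)=\mu_i+U'(b_i)(x-b_i)+O(L^{-2})$. By holomorphy the kernel of this cell is
\[
\K_i=\K(\mu_i)+U'(b_i)\,\K^{(1)}(\mu_i)+O(L^{-2}),
\]
where $\K^{(1)}$ is analytic and independent of $u$.

The operator ${\cal N}(\mu)=\K(\mu)/r-e\otimes f$ has spectral radius less than one. By compactness there are $\varrho<1$ and $s_0$ with $\|{\cal N}(\mu)^{s_0}\|\le\varrho^{s_0}$ for all relevant $\mu$. So ${\cal N}(\mu)$ contracts row vectors by the factor $\varrho$ in the norm
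\[
\|\xi\|_\mu=\sum_{0\le s<s_0}\varrho^{-s}\|\xi\,{\cal N}(\mu)^s\|.
\]
These norms are uniformly equivalent and are Lipschitz in $\mu$.

Propagate a unit row vector by $\chi_{i+1}=\chi_i\K_i/r(\mu_i)$. Decompose it as $\chi_i=y_if(\mu_i)+\xi_i$ with $\langle\xi_i,e(\mu_i)\rangle=0$. Then
\begin{align*}
y_{i+1}&=\bigl[1+2\Delta\,U'(b_i)\gamma(\mu_i)+O(L^{-2})\bigr]y_i+O(\|\xi_i\|/L),\\
\|\xi_{i+1}\|_{\mu_{i+1}}&\le(\varrho+C/L)\|\xi_i\|_{\mu_i}+C|y_i|/L,
\end{align*}
where $\gamma=\langle f,\partial_\mu e\rangle+\langle f,\K^{(1)}e\rangle/2\Delta r$. There are $O(L)$ steps. Hence $y_i$ stays bounded, $\|\xi_i\|\le C(L^{-1}+e^{-ci})$, and the error terms in the first line add up to $O(1/L)$. The final value of $y$ is therefore
\[
y_0\exp\int_{U(b)}^{U(b')}\gamma(\mu)\,d\mu+O(1/L).
\]
By the trapezoidal rule,
\[
\sum_i\ln r(\mu_i)=\int_b^{b'}p(U)\,dx-\Delta\bigl[p(U(b'))-p(U(b))\bigr]+O(1/L).
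\]
Multiply $f(\mu)$ by $\exp(\int_0^\mu\gamma-\Delta p(\mu))$, and divide $e(\mu)$ by the same factor. This proves (\ref{adi}).

Now insert (\ref{adi}) in (\ref{rep}). Since $e_0(\emptyset)>0$, the bounds (\ref{bdry}) give $\|\varphi_-\|\le C\langle\varphi_-,e_0\rangle$, and likewise $\|\varphi_+\|\le C\langle f_0,\varphi_+\rangle$. The boundary factors therefore cancel without enlarging the errors. In $\J_j$ we may replace $U$ by the constant $U(x_j)$, at a cost $O(1/L)$. We obtain
\begin{equation}
\Gamma\,\exp\Bigl(\int\kappa_{Q(x)}(U)\,dx\Bigr)
=\prod_{j=1}^{2k}a_j\bigl(U(x_j),o_j\bigr)+O\bigl(L^{-1}+e^{-cD}\bigr).
\label{prod}
\end{equation}
Here $a_j$ is $\langle f_Q,\J_je_{Q+l_j}\rangle$ divided by the exponential of the integral of $p_{Q(x)}$ over the wide cell. It depends on the step $Q\to Q+l_j$, on the local chemical potential, and on the offset
\[
o_j=(x_j\bmod2\Delta,\ \tau_j\bmod\beta)
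\]
relative to the posts. It is positive, analytic in $\mu$, and bounded as a function of the offset. On the ring the sector $Q=0$ dominates the trace, by Theorem 1. Thus (\ref{prod}) holds in the homogeneous thermodynamic limit with the same $a_j$.

It remains to identify the amplitudes. We do this here for $k=1$, and in Section V for general $k$. Let $a^\uparrow$ and $a^\downarrow$ belong to the steps $0\to1$ and $1\to0$. By choosing the trap and sending $L$ and $D$ to infinity, we can prescribe the chemical potentials and offsets in (\ref{prod}) freely.

The left side of (\ref{prod}) does not depend on the origin of the posts or of time. Hence $a^\uparrow(\mu,o+o_*)\,a^\downarrow(\mu',o'+o_*)$ is independent of $o_*$. It follows that $a^\uparrow(\mu,o+o_*)/a^\uparrow(\mu,o)$ is independent of $o$. The numbers $a^\uparrow(\mu,o+so_*)$, $s\in\mathbb Z$, thus form a bounded two-sided geometric sequence, which must be constant. So neither amplitude depends on its offset.

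The function $\Gamma$ is unchanged by Hermitian conjugation, which sends $l_j\to-l_j$ and $\tau_j\to-\tau_j$. It is also unchanged when the points and the trap are reflected together. The two operations combined give
\[
a^\uparrow(\mu)\,a^\downarrow(\mu')=a^\uparrow(\mu')\,a^\downarrow(\mu)=\sqrt{A_1(\mu)A_1(\mu')},
\qquad A_1=a^\uparrow a^\downarrow .
\]
Conjugation alone covers the opposite order of the two fields. This proves Theorem 2 for $k=1$. Since $A_1$ is the amplitude of the homogeneous correlation function, it does not depend on $\bar u$ or $\Delta$.

The theorem determines the range of the centre-of-mass approximation. Let $X=x_2-x_1\to\infty$ with $X/L\to0$ and $S/L\to y$. Let $\Gamma_{\rm hom}$ be the homogeneous two-point function at chemical potential $U(S)$. Expanding (\ref{main}) about $S$ gives
\begin{equation}
\ln\frac{\Gamma}{\Gamma_{\rm hom}}
=-\frac{X^3}{24L^2}\Bigl[(\kappa_1\circ u)''(y)+o(1)\Bigr]+o(1).
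\label{com}
\end{equation}
The approximation is thus asymptotically exact for $X\ll L^{2/3}$. It fails for $X\gg L^{2/3}$ wherever the second derivative is nonzero.

\subsection{Trapped gas at low temperature}

The constants in Theorem 2 depend on $T$. For the leading exponent we can also let $T$ tend to zero as a power of the trap size.

\medskip\noindent{\bf Theorem 3.} {\it Let $x_j=Ly_j$ with fixed $y_1<\dots<y_{2k}$, and let $u>0$ on $[y_1,y_{2k}]$. Put $\rho(x)=P_0'(U(x))$. If $L\to\infty$ and $T\to0$ with $T\ge L^{-1/10}$, then}
\begin{equation}
\ln\Gamma=-\bigl(1+o(1)\bigr)\,\frac T2\int\frac{Q(x)^2}{\rho(x)}\,dx .
\label{joint}
\end{equation}

{\it Proof.} Write $\lesssim$ for an inequality that holds up to a factor $\exp(C\beta^4)$. Within a fixed sector, let $G$ be the set of states with $n+|\sigma|\le\beta^{3/2}$. By Lemma 2 and $|p_Q|\le C\beta$, we have $\|F1_{G^c}\|^2\le r/4$ for large $\beta$. Since $r\le\|F\|^2$, this also gives $\mm(G)\gtrsim1$.

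We first show that $\K\gtrsim1$ and $\J_j\gtrsim1$ on $G\times G$. In (\ref{ker}) keep one matching, no loops, and only arcs whose duration $t_*$ lies in $[\beta,2\beta)$. There are $O(\beta^{3/2})$ arcs, each of weight at least $e^{-C\beta}$. By the two-sided bounds on the Dirichlet heat kernel of an interval, the position of a normalized arc at time $t$ has density at most $C[1+t^{-1/2}+(t_*-t)^{-1/2}]$. The same holds conditionally on its position at time $t-\beta$. At any time there are $O(\beta^{3/2})$ strands. The mean of the square bracket in (\ref{ker}) is therefore $O(\beta^4)$, and Jensen's inequality gives the claim.

For constant $U=\mu$, put $X_s=\langle F,\K^sF\rangle$ and $Y_s=\langle1_G,\K^s1_G\rangle$. The lower bound on $\K$ gives $Y_{s+s'+1}\gtrsim Y_sY_{s'}$. Since $\limsup Y_s^{1/s}\le r$, it follows that $Y_s\lesssim r^s$. Splitting the two end states according to $G$, and using (\ref{dom}), gives
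\begin{equation}
X_s\le e^{C\beta^4}Y_s+\tfrac r2X_{s-1}.
\label{rec}
\end{equation}
Hence $X_s\lesssim r^s$. Conversely $r^{s+2}\le\|\K^{s+2}\|\le\|F\|^2X_s$, so $X_s\gtrsim r^s$. Now iterate (\ref{rec}) a number $C'\beta^4$ of times, with $C'$ large. We find that every range of $C'\beta^4$ consecutive positive integers contains an $s$ with $Y_s\gtrsim r^s$.

Divide the trap into blocks of about $s=L^{1/2}\beta^{3/2}$ cells, separated by single cells. The kernels increase pointwise with $U$. For an upper bound on the numerator or denominator of (\ref{rep}), replace $U$ in each block by its maximum and use (\ref{dom}) in the separating cells. Each block then gives a factor $X_s$.

For a lower bound, replace $U$ by its minimum and restrict the separating cells to $G\times G$. Adjust the length of each block by at most $C'\beta^4$ so that $Y_s\gtrsim r^s$. The $O(\beta^4)$ cells left over near the $x_j$ and the ends are also restricted to $G\times G$.

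The function $p_Q$ is convex, so $|p_Q'|\le C\beta$. The boundary vectors are handled by (\ref{bdry}). Altogether,
\[
\ln\Gamma=-\int\kappa_{Q(x)}(U)\,dx+O\bigl(\beta^4L/s+\beta s+\beta^8\bigr).
\]
The error is $o(L/\beta)$ when $\beta\le L^{1/10}$, and (\ref{low}) completes the proof. $\square$

\medskip
For two points, (\ref{joint}) replaces $\rho(S)$ in (\ref{old}) by the harmonic mean of the density between the points. Consider a harmonic trap with cloud radius $R_c$. At weak coupling $\rho(x)\simeq\rho(0)(1-x^2/R_c^2)$, and at strong coupling $\rho(x)\simeq\rho(0)(1-x^2/R_c^2)^{1/2}$. The exponent $-\ln\Gamma$ then becomes, respectively,
\[
\frac{TR_c}{2\rho(0)}\Bigl[{\rm artanh}\frac x{R_c}\Bigr]_{x_1}^{x_2}
\qquad\text{and}\qquad
\frac{TR_c}{2\rho(0)}\Bigl[\arcsin\frac x{R_c}\Bigr]_{x_1}^{x_2}.
\]
The first expression is the static phase-fluctuation result of \cite{psw}, which is also obtained in \cite{bbmt}.

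\section{Multi-particle correlation functions}

We first complete the proof of Theorem 2. Let $a_h^\uparrow$ and $a_h^\downarrow$ be the amplitudes in (\ref{prod}) for the steps $h-1\to h$ and $h\to h-1$. Suppose that, at all lower levels, they are independent of the offsets and their ratio is independent of $\mu$.

Consider the correlation function with $h$ creation operators followed by $h$ annihilation operators. In the two symmetry arguments of Section IV\,B all lower-level factors cancel. So $a_h^\uparrow$ and $a_h^\downarrow$ have the same two properties, and by induction they do for every $h\ge1$. Put $A_h=a_h^\uparrow a_h^\downarrow$. Conjugation shows, again inductively, that the steps between $1-h$ and $-h$ give the same products.

For an arbitrary order of the fields, $Q(x)$ starts and ends at zero, so it makes each step equally often in both directions. The constant ratios cancel, and each $a_j$ can be replaced by $A_{h_j}^{1/2}$. These functions are positive and continuous, so the additive error in (\ref{prod}) is also a relative one. This proves (\ref{main}). $\square$

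\medskip
We can now test the product formula $\Gamma\simeq\prod_{i<j}\Gamma_{ij}^{-l_il_j}$ of \cite{bbmt}, in which $\Gamma_{ij}$ is the two-point function for $x_i$ and $x_j$. Since
\[
-\sum_{x_i<x<x_j}l_il_j=Q(x)^2,
\]
its right side decays at the local rate $Q(x)^2\kappa_1$. The true rate is $\kappa_{Q(x)}$. By Theorems 1 and 3, the two agree to leading order as $T\to0$, at every coupling.

At fixed $T>0$ they do not agree. Let $Q>0$ and $\mu\to-\infty$, and choose $a=\sqrt{2|\mu|-2}$ and $w=Q/(\beta\sqrt{2|\mu|})$ in (\ref{bounds}). This gives
\begin{equation}
\kappa_Q=Q\sqrt{2|\mu|}+O(1).
\end{equation}
Thus $\kappa_2/\kappa_1$ tends to $2$ in the thermal wings, whereas the product formula requires $4$. The function $\kappa_2-4\kappa_1$ is analytic in $\mu$, so it can vanish only at isolated points. Apart from these values of the local chemical potential, the product formula gives the wrong decay rate already for four fields, at every $T>0$ and every $g$.

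At any fixed $\mu$, the choice $w=Q^{1/2}$ in (\ref{bounds}) gives $\kappa_Q\le CQ^{3/2}$. The formula therefore fails there too once the number of fields is large.

\section{Conclusions}

Equation (\ref{main}) reduces the long-distance correlations of the non-integrable trapped gas to two families of functions of the homogeneous gas. It holds with its prefactor, at every positive temperature and finite coupling, in the centre of the cloud and in the wings. The leading term is independent of the Matsubara times. The integral equation obtained for $\kappa_1$ in \cite{pk} can be inserted in (\ref{main}) to evaluate the two-point exponent in a trap; we have neither used nor proved that equation.

At low temperature, the universal local decay rate proposed in \cite{bbmt} is correct at all finite couplings. Over macroscopic distances it has to be integrated along the trap. The product formula for many-particle correlations is a property of this limit only.

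We have not evaluated the amplitudes $A_h$ in closed form. Our proofs do not cover $g=\infty$, where the kernel is not strictly positive. Nor do they cover temperatures of the order of the trap frequency, or the algebraic decay at distances shorter than $\beta v$. In these last two regimes the effective theory of \cite{bd,tak} remains the available description.

\section*{Appendix A}

Here we prove Lemma 2. We first need a stability estimate, which we obtain by the usual division into Neumann boxes. For two particles in an interval of length $s\le2$,
\[
|\Psi(x,y)|^2\le2|\Psi(x,x)|^2+2s\int|\partial_y\Psi(x,y')|^2dy'.
\]
Integration over $x$ and $y$ shows that the energy is at least $(2s/g+4s^2)^{-1}\ge c/s$. By grouping particles in pairs, $n$ particles in the interval have energy at least $c(n-1)/s$, with a smaller $c$. Divide an interval or ring of length $\ell$ into $J\ge\ell/2$ equal boxes. The lowest $N$-particle energy then obeys
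\[
E_N\ge cJ(N-J)/\ell .
\tag{A1}
\]

In the integral of Lemma 2, use $n_+!\,n_-!\le n!$ and drop all collisions that involve small loops. The sum over small loops is then at most $C$. Let $\mathbb E$ be the expectation over $n$ independent stubs with uniform starting times. The duration of a stub has finite exponential moments below the rate $\pi^2/8\Delta^2\ge9(\bar u+1)$. By the Cauchy--Schwarz inequality the integral is at most
\[
C\sum_n(C\beta B)^n\bigl(\mathbb E\,e^{-g\Lambda}\bigr)^{1/2}.
\tag{A2}
\]

Divide the time circle into equal windows of length $\eta\le1$. Call a stub long if it lasts more than $2\eta$. A stub fails to be long with probability at most $2e^{-\Delta^2/4\eta}$. The probability that fewer than $n/2$ stubs are long is therefore at most $(Ce^{-c/\eta})^n$.

Otherwise, fix the set of long stubs, in at most $2^n$ ways. Assign to each long stub the first full window after its start. Keep only the collisions, within each window, between the stubs assigned to it, and condition on the paths up to the beginnings of their windows.

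A window with $N$ assigned stubs contributes at most $\sup(e^{-\eta H_N}1)$, where $H_N$ is the interacting Dirichlet Hamiltonian on $(-\Delta,\Delta)$. Split the exponential into two halves, and bound the kernel of the first half by the free one. This gives
\[
\sup(e^{-\eta H_N}1)\le(2\pi\eta)^{-N/4}(2\Delta)^{N/2}e^{-\eta E_N/2}.
\]
By (A1), the product over the $\beta/\eta$ windows is at most $(C\eta^{-1/4})^n\exp(-c\eta Jn+C\beta J^2)$. With $J=\lceil\eta^{-2}\rceil$ we conclude that
\[
\mathbb E\,e^{-g\Lambda}\le(Ce^{-c/\eta})^n\exp(C\beta\eta^{-4}).
\]
For small enough $\eta$ the series (A2) converges geometrically. When $\beta\ge2$ it suffices to take $1/\eta$ of order $C_B\ln\beta$, which proves the lemma. $\square$

\section*{Appendix B}

Here we prove Lemma 1. The aim is to show that the cosine in (\ref{gal}) is close to one for most thermal states. This means that the distribution of the total momentum consists of narrow peaks, as found for the weakly interacting gas in \cite{cc}. We take $\ell\ge\beta\ge1$, and write $\zeta=\ell T$.

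\medskip
{\it 1. Excitation energies.} Differentiating (\ref{dress}) and using $\varepsilon(\pm q)=0$ gives
\[
\varepsilon'(\lambda)=\lambda+\frac1{2\pi}\int_0^q
\bigl[\vartheta'(\lambda-\lambda')-\vartheta'(\lambda+\lambda')\bigr]\varepsilon'(\lambda')\,d\lambda'.
\]
For $\lambda\ge0$ the kernel is nonnegative, and its norm is less than one. Hence $\lambda\le\varepsilon'(\lambda)\le C(1+\lambda)$. In particular $\varepsilon$ is negative exactly on $(-q,q)$, and $|\varepsilon(\lambda)|\ge|\lambda^2-q^2|/2$.

Consider a solution of (\ref{bethe}) with $N\le C_0\ell$, allowing any common real shift of the $I_j$. The constant $C_0$ is fixed in step 2. Define
\[
z(\lambda)=\frac1{2\pi}\Bigl[\ell\lambda+\sum_i\vartheta(\lambda-\lambda_i)\Bigr],
\qquad\varepsilon_I(s)=\varepsilon\bigl(z^{-1}(s)\bigr),\qquad s_\pm=z(\pm q).
\]
Then $z(\lambda_j)=I_j$, $\ell/2\pi\le z'\le C\ell$ and $|z''|\le C\ell$. Integrating $\varepsilon\,dz$ over $[-q,q]$ and using (\ref{dress}), we get the identity
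\[
E-\mu N+\ell P_0=\sum_j\varepsilon_I(I_j)-\int_{s_-}^{s_+}\varepsilon_I(s)\,ds .
\]
The derivative of $\min(\varepsilon_I,0)$ has total variation $O(1/\ell)$. We may therefore replace the integral by a sum over the lattice $I_1+\mathbb Z$:
\[
E-\mu N+\ell P_0=\E+O(1/\ell),\qquad
\E=\sum_j\varepsilon_I(I_j)-\sum_{s_-\le s\le s_+}\varepsilon_I(s).
\tag{B1}
\]
Call a lattice site an excitation if it is occupied and outside $[s_-,s_+]$, or empty and inside. Then $\E$ is the sum of $|\varepsilon_I|$ over the excitations. Each term is at least $c/\ell$ times the distance of the site from $\{s_-,s_+\}$.

Let $\bar s=(s_++s_-)/2$ and $t(s)=|s-\bar s|-(s_+-s_-)/2$. The sum of these distances is $\sum_jt(I_j)-\sum_{t(s)<0}t(s)$. It cannot increase if the last sum is taken instead over the $N$ sites nearest to $\bar s$. For those sites $\sum|s-\bar s|\le\lfloor N^2/4\rfloor+1/2$. On the other hand,
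\[
\sum_j|I_j-\bar s|\ge\sum_{j\le N/2}(I_{N+1-j}-I_j)=\lfloor N^2/4\rfloor+Y,
\qquad Y=\sum_i\min(i,N-i)\,d_i .
\]
Therefore
\[
\E\ge c\,(Y-1/2)/\ell .
\tag{B2}
\]
Apply this to the shifted state with $\bar I=0$, and put $W(d)=E_{\rm int}(d)-\mu N+\ell P_0$. We find $W\ge(cY-C)/\ell$, and so
\[
\sum_de^{-\beta W/2}\le C\prod_{i\ge1}\bigl(1-e^{-ci/\zeta}\bigr)^{-2}\le e^{C\zeta}.
\tag{B3}
\]
The same bound holds for $\sum_de^{-\beta W}$.

\medskip
{\it 2. The pressure.} Estimate (A1) remains true with half of the kinetic energy. Use it with $J=\lceil N/2\rceil$, and bound the trace for the other half by that of a free gas with chemical potential $-1$. This gives $Z_N\le\exp(-c\beta N^2/\ell+\beta N+C\ell)$ for $N>C_0\ell$. If $C_0$ is large, these $N$ contribute at most $1$ to $Z$.

For $N\le C_0\ell$ put $S_N=e^{\beta\ell P_0}\sum_de^{-\beta W}$. Summation over the total momentum, and (B3), give
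\[
e^{\beta\mu N}Z_N\le C\ell S_N,\qquad S_N\le e^{\beta\ell P_0+C\zeta}.
\tag{B4}
\]
Letting $\ell\to\infty$ proves $P\le P_0+CT^2$.

From now on $\ell=\lfloor\alpha\beta^{5/2}\rfloor$, so that $\beta\ll\zeta\ll\ell\ll\zeta^2$. The constants below do not depend on $\alpha\le1$, provided that $\beta$ is large enough.

\medskip
{\it 3. Choice of $N$.} We compare boundary conditions by Robinson's reflection method \cite{rob}. Let $Z^{\rm Neu}(b)$ be the Neumann partition function of $[0,b]$, with an extra potential equal to $1$ within unit distance of the ends.

Extend a wave function by reflection to $[-1,b+1]$ in each variable, and multiply it by $\prod h(x_j)$. Here $h(x)=\sin(\pi(x+1)/4)$ for $|x|\le1$, $h$ has the mirror form near $b$, and $h=1$ in between. Since $h(x)^2+h(-x)^2=1$ for $|x|\le1$, this is an isometry into functions with Dirichlet conditions. It adds kinetic energy $\pi^2/32<1$ for each particle near an end. It does not increase the interaction, because $h(x)^4+h(-x)^4\le1$. So $Z^{\rm Dir}(b+2)\ge Z^{\rm Neu}(b)$.

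Cutting a long ring into Neumann intervals increases its partition function. By the Peierls--Bogoliubov inequality, the extra potential lowers the logarithm of the ring partition function by at most $C\beta$ per interval. Hence $Z^{\rm Neu}(b)\ge e^{\beta bP-C\beta}$.

Our ring contains Dirichlet boxes of lengths $\ell-1$ and $1$. Putting zero or one particle in the small box makes $N$ odd, at the cost of a factor $e^{-C\beta}$. By step 2, there is therefore an odd $N=2M+1\le C_0\ell$ with
\[
S_N\ge e^{\beta\ell P-C\beta}.
\tag{B5}
\]
Changing $\mu$ to $\mu\pm T$ multiplies $S_N$ by $e^{\pm N}$. Comparing (B5) with (B4) at these two values gives
\[
N/\ell=\rho+O(T).
\tag{B6}
\]

\medskip
{\it 4. Reduction to independent particles.} Number the particles from $-M$ to $M$, and represent each $d$ by the state with $I_0=0$. Let $Y_\pm=\sum_{\pm j>0}|I_j-j|$. Then $Y=Y_++Y_-$ and $\bar I=(Y_+-Y_-)/N$.

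Let a superscript $0$ refer to the ground state $I_j=j$. Define $\E^0(d)$ by the formula for $\E$ in (B1), with $z^0$ in place of $z$. Up to a constant it is $\sum_j\varepsilon^0(I_j)$, where $\varepsilon^0=\varepsilon\circ(z^0)^{-1}$ is even. The bounds (B2) and (B3) hold for $\E^0$ by the same proof.

Let ${\cal D}$ be the set of $d$ with $\min(W,\E^0)\le C_1\ell T^2$. By (B3), we can fix $C_1$ so that the sums of $e^{-\beta W}$ and $e^{-\beta\E^0}$ outside ${\cal D}$ are at most $e^{-\zeta}$. This is negligible, since $\sum_de^{-\beta W}\ge e^{-C\beta}$ by (B5). We claim that
\[
|W-\E^0|\le C\ell T^3\qquad\text{on }{\cal D}.
\tag{B7}
\]

On ${\cal D}$ we have $Y\le C\zeta^2$. The centre-of-mass energy is thus $O(\ell T^4)$, and $W=\E+O(\ell T^4)$ by (B1).

Subtract the ground-state equations (\ref{bethe}) from those of the given state, multiply by the sign of $\lambda_j-\lambda_j^0$, and sum over $j$. The terms containing $\vartheta$ give a nonnegative contribution, since $\vartheta$ is odd and increasing. So $\sum_j|\lambda_j-\lambda_j^0|\le2\pi Y/\ell$. It follows that $|z-z^0|\le C\ell T^2$, and the inverse functions differ by at most $CT^2$. Hence
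\[
|\varepsilon_I(s)-\varepsilon^0(s)|\le CT^2\bigl(1+\min(|\varepsilon_I(s)|,|\varepsilon^0(s)|)\bigr).
\]

One of $\E$ and $\E^0$ is at most $C\ell T^2$. The distances of its excitations sum to at most $C\zeta^2$, so there are at most $C\zeta$ of them. The two sets of excitations differ in at most $C\ell T^2\le C\zeta$ sites, all lying between the corresponding end points $s_\pm$ and $s_\pm^0$. Summing the last inequality over both sets proves (B7).

Let ${\rm Prob}$ and ${\rm Prob}^0$ be the distributions of $d$ with weights $e^{-\beta W}$ and $e^{-\beta\E^0}$. By (B7), any event satisfies
\[
{\rm Prob}\le2e^{C\alpha\sqrt\beta}\,{\rm Prob}^0+o(1).
\tag{B8}
\]

\medskip
{\it 5. Concentration of the momentum.} We may assume $Q\ne0$. Under ${\rm Prob}^0$, the variables $Y_+$ and $Y_-$ have the same law. It is that of $M$ free fermions on the sites $s=1,2,\dots$ with energies $\varepsilon^0(s)$.

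For $s_F\in[M/2,2M]$, let $n_s$ be independent occupation numbers with means
\[
\bar n_s=\bigl[1+e^{\beta(\varepsilon^0(s)-\varepsilon^0(s_F))}\bigr]^{-1}.
\]
From $\varepsilon'(\lambda)\ge\lambda$ and $z^{0\prime}\le C\ell$ we get $\beta|\varepsilon^0(s)-\varepsilon^0(s_F)|\ge c|s-s_F|/\zeta$. Thus $\sum\bar n_s=s_F+O(\zeta)$, and we can choose $s_F$ so that $\sum\bar n_s=M$.

The variance of $\sum n_s$ is $O(\zeta)$. For a sum of independent Bernoulli variables, an integer mean is also a most probable value \cite{dar}. By Chebyshev's inequality, the event $\sum n_s=M$ therefore has probability at least $c\zeta^{-1/2}$. Conditioning on it gives the law of the $M$ fermions, and $Y_+$ then differs by a constant from
\[
\Sigma=\sum_s(s-s_F)(n_s-\bar n_s).
\]

For $|t|\le c/2\zeta$, the unconditioned variables satisfy
\[
\ln\mathbb E\,e^{t\Sigma}\le t^2\sum_s(s-s_F)^2e^{-c|s-s_F|/2\zeta}\le Ct^2\zeta^3 .
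\]
We take $|t|$ of order $N/\zeta^3$, which is allowed because $N\ll\zeta^2$. The probability that $|\Sigma|>N/12|Q|$ is then at most $2\exp(-cN^2/\zeta^3)$. Consequently
\[
{\rm Prob}^0\bigl(|\bar I|>1/6|Q|\bigr)\le C\zeta^{1/2}\exp\bigl(-c\sqrt\beta/\alpha\bigr).
\]

Choose $\alpha$ so small that this exponent dominates the one in (B8). Then $\cos(2\pi Q\bar I)\ge1/2$ with probability tending to one, and the mean of the cosine is at least $1/4$ for large $\beta$. By (\ref{gal}),
\[
Z_Q(\ell)\ge e^{\beta\mu N}Z_{N,Q}\ge
\frac{\ell}{4\sqrt{2\pi\beta N}}\,e^{-Q^2\ell^2/2\beta N}\,S_N .
\]
Together with (B5) and (B6), this proves (\ref{ring}). $\square$

\end{document}
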